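\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\BV}{\mathrm{BV}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\title[A direct proof of quantitative isoperimetry on manifolds]
{A direct proof of the Riemannian quantitative isoperimetric inequality}
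\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chodosh, Engelstein and Spolaor that, on a closed real analytic Riemannian manifold of dimension at most seven, the isoperimetric deficit of a set controls a power of its distance from the isoperimetric regions. A calibration compares any set of finite perimeter near a minimizer directly with one member of a finite dimensional analytic family, to which the classical \L ojasiewicz inequality applies. The proof needs no selection principle and no regularity theory for almost-minimizers.
\end{abstract}
\maketitle

\section{Introduction}

Among the subsets of $\R^n$ with a given volume, balls have the least perimeter. Fusco, Maggi and Pratelli \cite{FuMaPr} found the sharp stable form of this fact: if $|E|=|B_1|$, then
\begin{equation}\label{e:eucl}
\cP(E)-\cP(B_1)\geq c(n)\inf_{x\in\R^n}|E\Delta B_1(x)|^2 .
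\end{equation}
The case of nearly spherical sets goes back to Fuglede \cite{Fug}. There are now also proofs of \eqref{e:eucl} by optimal transport \cite{FiMaPr}, by a selection principle \cite{CiLe}, and by calibration \cite{HeLa}.

On a closed Riemannian manifold $(M^n,g)$ the minimizers are rarely known, and they may be degenerate. For $0<V_0<|M|$, let $\cI(V_0)$ be the least perimeter of a set of volume $V_0$. Let $\cM$ be the collection of sets attaining it, the \emph{isoperimetric regions}, and put
\[
\alpha(E):=\inf\{|E\Delta\Sigma|:\Sigma\in\cM\}.
\]
Chodosh, Engelstein and Spolaor \cite{CES} discovered that the deficit $\cP(E)-\cI(V_0)$ need not control $\alpha(E)^2$, or indeed any power of $\alpha(E)$. They also showed that it does control a power when the metric is analytic. This note gives a simpler proof of that theorem (Theorem 1.4 in the arXiv version of \cite{CES}).

\begin{theorem}\label{t:main}
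Let $(M^n,g)$ be a closed real analytic Riemannian manifold with $2\leq n\leq7$, and let $0<V_0<|M|$. Then there are $C_0>0$ and $\gamma\geq0$, which depend only on $(M,g)$ and $V_0$, such that every $E\subset M$ with $|E|=V_0$ satisfies
\begin{equation}\label{e:main}
\cP(E)-\cI(V_0)\geq C_0\,\alpha(E)^{2+\gamma}.
\end{equation}
\end{theorem}

The bound on $n$ serves only to make the isoperimetric regions smooth. Near a smooth isoperimetric region we obtain \eqref{e:main} in all dimensions, and we recover the exponent $2$ in the strictly stable and integrable cases. We do not revisit the examples or the genericity theorem of \cite{CES}.

\subsection{Idea of the proof of Theorem \ref{t:main}}
We reduce the problem to finite dimensions in a single step, which is valid for all sets of finite perimeter and not just for graphs.

\begin{lemma}[Reduction to finite dimensions]\label{l:reduction}
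Let $(M^n,g)$ be a closed smooth Riemannian manifold, $n\geq 2$, and let $\Sigma$ be a smooth isoperimetric region of volume $V_0$. There are constants $c,C,\delta>0$, an open ball $U$ about $0$ in a finite dimensional Euclidean space, and regions $(\Sigma_\xi)_{\xi\in U}$ of volume $V_0$ with $\Sigma_0=\Sigma$, such that the following hold.
\begin{itemize}
\item[(i)] The function $p(\xi):=\cP(\Sigma_\xi)-\cP(\Sigma)$ is smooth, and it is analytic if $g$ is. Moreover $|\Sigma_\xi\Delta\Sigma_\zeta|\leq C|\xi-\zeta|$.
\item[(ii)] If $|E|=V_0$ and $|E\Delta\Sigma|\leq\delta$, there is $\xi\in U$ with $|\xi|\leq C|E\Delta\Sigma|$ and
\begin{equation}\label{e:reduction}
\cP(E)\geq\cP(\Sigma_\xi)+c\,|E\Delta\Sigma_\xi|^2 .
\end{equation}
\end{itemize}
\end{lemma}

Theorem \ref{t:main} then follows from the \L ojasiewicz inequality for $p$ and the compactness of $\cM$.

The parameter $\xi$ is the low frequency part of the height of $E$ over $\de\Sigma$. The region $\Sigma_\xi$ is the graph which has the same low frequencies as $E$ and whose mean curvature has no high frequencies. Apply the divergence theorem to an extension of the unit normal of $\Sigma_\xi$. This writes $\cP(E)-\cP(\Sigma_\xi)$ as a positive excess plus a bulk term, and the first order part of the bulk term vanishes by orthogonality. For a graph of height $u$ over $\Sigma_\xi$, the excess controls $\int|\nabla u|^2$ and the rest of the bulk term is $O(\int u^2)$. We may fix as many frequencies as we like, so a Poincar\'e inequality absorbs this error, however large its constant. For a general set we use the same idea, with $u^2/2$ replaced by the first moment of $E\Delta\Sigma_\xi$ along normal lines.

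\subsection{Technical discussion of related work}
The proof in \cite{CES} has two parts. For graphs, it combines the Lyapunov--Schmidt reduction of Simon \cite{Simon} with a second order Taylor expansion and the \L ojasiewicz inequality. To pass to general sets it adapts the selection principle of \cite{CiLe}. One minimizes a sequence of penalized quotients, proves that the minimizers are uniform almost-minimizers of perimeter, and applies $\eps$-regularity to write them as graphs. The local minimality results \cite{White,MoRo,AcFuMo} also rely on regularity theory for auxiliary minimizers. We keep the Lyapunov--Schmidt reduction and the \L ojasiewicz inequality. The Taylor expansion and the whole selection principle are replaced by Proposition \ref{p:fuglede}, whose proof uses only basic properties of $\BV$ functions.

The closest work in method is the proof of \eqref{e:eucl} by Hensel and Laux \cite{HeLa}, which builds on the relative energy method of \cite{FiHe,FHLS} and also avoids regularity theory. The form of the vector field and of the excess, the identity \eqref{e:identity}, and the slicing along normal lines all come from that method. Hensel and Laux replace the competitor by a $\BV$ graph, mollify it, and track constants in order to use the explicit spectral gap of the sphere. No such information is available on a general manifold. What is new here is to calibrate a region $\Sigma_\xi$ that depends on the competitor, and to fix many more modes than the kernel of the Jacobi operator contains. Crude constants then suffice, and no approximation by graphs is needed. Controlling the bad directions through finitely many integrals is an idea found in White \cite{White}. Finite dimensional analytic families were used to study the isoperimetric profile by Grimaldi, Nardulli and Pansu \cite{GNP}.

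\subsection{Plan of the paper}
Section \ref{s:prel} lists the classical results we quote and sets up coordinates. Section \ref{s:proof} proves Lemma \ref{l:reduction} and Theorem \ref{t:main}. Section \ref{s:further}, which is not needed for Theorem \ref{t:main}, treats strictly stable and integrable minimizers.

\section{Preliminaries and notations}\label{s:prel}

\subsection{Classical results}
Sets are identified when they differ by a null set, and we only need to consider sets of finite perimeter. We write $\de^*E$ for the reduced boundary of $E$ and $\nu_E$ for its outer unit normal. Integrals over $\de^*E$ are taken with respect to $\cH^{n-1}$.

From \cite[Chapter 3]{AFP} we use the divergence theorem, the lower semicontinuity of perimeter, one-dimensional slicing, and the following embeddings. On a closed manifold of dimension at most $n$, the space $\BV$ embeds compactly in $L^1$ and continuously in $L^{n/(n-1)}$. In particular $\cM$ is nonempty and compact in $L^1$. We also use linear Schauder theory, the implicit function theorem for smooth and for analytic maps between Banach spaces \cite[\S15]{Dei}, and the next two theorems.

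\begin{theorem}[\cite{GMT,Morgan,Morrey}]\label{t:reg}
If $n\leq7$, every isoperimetric region is smooth, that is, an open set lying on one side of a closed embedded smooth hypersurface. In any dimension, the boundary of a smooth isoperimetric region has constant mean curvature, and it is analytic if $g$ is.
\end{theorem}

\begin{theorem}[\L ojasiewicz \cite{Loj}; see also {\cite[\S6]{BiMi}}]\label{t:loj}
Let $p$ be real analytic on an open set $U\subset\R^m$, with zero set $\cZ\neq\emptyset$. For each compact $U'\subset U$ there are $c>0$ and $\gamma\geq0$ such that $|p(\xi)|\geq c\dist(\xi,\cZ)^{2+\gamma}$ for all $\xi\in U'$.
\end{theorem}

\subsection{Graphical regions}
Fix a smooth isoperimetric region $\Sigma$, and let $S=\de\Sigma$, with area measure $dx$.\footnote{If $M$ is disconnected, $S$ may be empty. In that case Lemma \ref{l:reduction} holds for the family $\{\Sigma\}$, since the Sobolev inequality gives $|E\Delta\Sigma|\leq C\cP(E)$ when $|E\Delta\Sigma|$ is small.} In the coordinates $(x,s)\mapsto\exp_x(s\nu_\Sigma(x))$, the volume measure is $J(x,s)\,dx\,ds$ with $J(x,0)=1$. We replace $s$ by $t=\int_0^sJ(x,s')\,ds'$. For a small fixed $r\in(0,1)$, this gives coordinates on a neighborhood of the closure of a tube $T=S\times(-3r,3r)$, in which
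\[
d\mathrm{vol}=dx\,dt,\qquad \Sigma\cap T=\{t<0\},\qquad \de_t=\nu_\Sigma\ \text{ on }S.
\]
The coordinates are analytic if $g$ is. For $\|\phi\|_{C^2(S)}\leq r$ define
\[
\Sigma+\phi:=(\Sigma\setminus T)\cup\{(x,t)\in T:t<\phi(x)\}.
\]
Because the volume measure is a product,
\begin{equation}\label{e:volume}
|\Sigma+\phi|=V_0+\int_S\phi,\qquad |(\Sigma+\phi)\Delta(\Sigma+\psi)|=\|\phi-\psi\|_{L^1}.
\end{equation}

Let $H(\phi)(x)$ be the mean curvature of $\de(\Sigma+\phi)$ at $(x,\phi(x))$, defined as the divergence of the outer normal. In a chart of $S$,
\begin{equation}\label{e:F}
H(\phi)=F(x,\phi,D\phi,D^2\phi),
\end{equation}
where $F$ is smooth, and analytic if $g$ is. The area element of the graph has the same form. Hence $\phi\mapsto H(\phi)\in C^{0,1/2}(S)$ and $\phi\mapsto\cP(\Sigma+\phi)$ are smooth near $0\in C^{2,1/2}(S)$, and analytic if $g$ is. To see the analyticity, expand $F$ in powers of $(\phi,D\phi,D^2\phi)$. Cauchy's estimates bound the coefficients of degree $k$ by $C^{k+1}$ in $C^1$, so the series converges in the Banach algebra $C^{0,1/2}$ for small $\phi$. The linearization of $H$ at $0$ is the Jacobi operator
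\[
L=-\Delta_S-q,\qquad q:=|A_S|^2+\mathrm{Ric}(\nu_\Sigma,\nu_\Sigma).
\]

Fix a smooth cutoff $\eta=\eta(t)\in[0,1]$ which has compact support in $(-3r,3r)$ and equals $1$ on $[-2r,2r]$. We extend it by zero to $M$. The \emph{height} of a set $E$ is
\[
h_E(x):=\int\eta(t)\,(\chi_E-\chi_\Sigma)(x,t)\,dt .
\]
Note that $h_{\Sigma+\phi}=\phi$ and $\|h_E\|_{L^1}\leq|E\Delta\Sigma|$.

\subsection{Low frequencies}
For $\Lambda\geq0$, let $K_\Lambda$ be the span of the eigenfunctions of $-\Delta_S$ with eigenvalue at most $\Lambda$. It is a finite dimensional space of smooth functions and contains the constants. Let $K^0_\Lambda$ be its subspace of functions with mean zero. Orthogonality always refers to the pairing $\int_S\phi\psi\,dx$.

\begin{lemma}\label{l:poincare}
Given $\eps>0$, for all sufficiently large $\Lambda$ we have $\|u\|_{L^1}\leq\eps|Du|(S)$ whenever $u\in\BV(S)$ and $u\perp K_\Lambda$.
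\end{lemma}

\begin{proof}
Otherwise there are $u_j\perp K_j$ with $\|u_j\|_{L^1}=1$ and $|Du_j|(S)\leq1/\eps$. A subsequence converges in $L^1$ to a nonzero function orthogonal to all the eigenfunctions. This is impossible, since their span is dense in $C^0(S)$.
\end{proof}

\section{Proof of Lemma \ref{l:reduction} and Theorem \ref{t:main}}\label{s:proof}

We first construct the comparison regions, and then prove the inequality that compares a general set with them.

\subsection{Lyapunov--Schmidt reduction}

\begin{lemma}\label{l:LS}
Let $\Lambda>\max_S|q|$. On a ball about $0$ in $K_\Lambda$ there is a smooth Lipschitz map $\xi\mapsto\phi_\xi\in C^{2,1/2}(S)$, analytic if $g$ is, such that
\[
\phi_0=0,\qquad\|\phi_\xi\|_{C^2}\leq r,\qquad\phi_\xi-\xi\perp K_\Lambda,\qquad H(\phi_\xi)\in K_\Lambda .
\]
\end{lemma}

\begin{proof}
Let $\Pi^\perp$ be the orthogonal projection onto $K_\Lambda^\perp$. We solve $\Pi^\perp H(\xi+\psi)=0$ for $\psi\in K_\Lambda^\perp\cap C^{2,1/2}$. The equation holds at $(\xi,\psi)=(0,0)$ because $H(0)$ is constant. Its derivative in $\psi$ at that point is
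\[
\Pi^\perp L\colon K_\Lambda^\perp\cap C^{2,1/2}\to K_\Lambda^\perp\cap C^{0,1/2}.
\]
This is a compact perturbation of the isomorphism $-\Delta_S$. It is injective, since $\int\psi L\psi\geq(\Lambda-\max|q|)\int\psi^2$ on $K_\Lambda^\perp$. So it is an isomorphism, and the implicit function theorem gives $\phi_\xi=\xi+\psi(\xi)$ on a small ball.
\end{proof}

\subsection{Fuglede's inequality for sets of finite perimeter}

\begin{proposition}\label{p:fuglede}
There are $\Lambda>\max_S|q|$ and $c_0,\delta_0\in(0,1)$ with the following property. Suppose that $\|\phi\|_{C^2}\leq r$, and that $\Omega=\Sigma+\phi$ and $E$ satisfy
\begin{equation}\label{e:hyp}
|E|=|\Omega|,\qquad|E\Delta\Omega|\leq\delta_0,\qquad H(\phi)\in K_\Lambda,\qquad h_E-\phi\perp K^0_\Lambda .
\end{equation}
Then $\cP(E)-\cP(\Omega)\geq c_0\,|E\Delta\Omega|^2$.
\end{proposition}

\begin{proof}
We will choose a small $\eps\in(0,1)$ at the end. Take $\Lambda>\max|q|$ as in Lemma \ref{l:poincare} for this $\eps$. Constants $C$ depend only on $(M,g)$, $\Sigma$, $r$ and $\eta$. In particular they do not depend on $\eps$, $\Lambda$, $\delta_0$, $\phi$ or $E$. We may assume that $|E\Delta\Omega|>0$ and $\cP(E)-\cP(\Omega)\leq\delta_0$, as otherwise the conclusion is immediate. Thus $\cP(E)\leq C$.

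Let $w=\chi_E-\chi_\Omega$. On $T$ define
\[
f=t-\phi(x),\qquad N=\nabla f/|\nabla f|,\qquad d=\min\{|f|,r\},
\]
and put $d=r$ outside $T$. Then $d$ is Lipschitz on $M$, and $\eta=1$ on $\{d<r\}$. On $T$ we have $C^{-1}\leq|\nabla f|\leq C$, $d\leq|f|\leq4d$ and $fw\geq0$. The vector field
\[
X=\rho N,\qquad\rho=(1-d^2/r^2)^2,
\]
extended by zero, is $C^1$ on $M$ and equals $\nu_\Omega$ on $\de\Omega$. On $\de^*E$ let $e=1-\langle X,\nu_E\rangle$. In $T$ this equals $(1-\rho)+\frac12\rho|\nu_E-N|^2$, and outside $T$ it equals $1$. Therefore
\begin{equation}\label{e:coercive}
d^2\leq r^2e\quad\text{on }\de^*E,\qquad\quad|\nu_E-N|^2\leq4e\quad\text{on }\de^*E\cap T .
\end{equation}
We measure the distance from $E$ to $\Omega$ by
\[
\cX=\int_{\de^*E}e,\qquad\cD=\int_Md\,|w|,\qquad\cE=\cX+\cD>0,
\]
and we consider the following two functions on $S$:
\[
u=\int\eta\,w\,dt=h_E-\phi,\qquad v=\int\eta\,fw\,dt\geq0 .
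\]

\medskip\noindent\textbf{Step 1: calibration.} We claim that
\begin{equation}\label{e:calibration}
|\cP(E)-\cP(\Omega)-\cX|\leq C\cD .
\end{equation}
The divergence theorem on $E$ and on $\Omega$ gives
\begin{equation}\label{e:identity}
\cP(E)-\cP(\Omega)=\cX+\int_Mw\dv X .
\end{equation}
Let $m$ be the mean of $H(\phi)$ over $S$, so that $H(\phi)-m\in K_\Lambda^0$. Define $\tilde H=m+\eta(t)\,(H(\phi)(x)-m)$ on $M$. By \eqref{e:hyp},
\[
\int_Mw\tilde H=m\,(|E|-|\Omega|)+\int_Su\,(H(\phi)-m)=0 .
\]
So it suffices to check that $|\dv X-\tilde H|\leq Cd$. Where $d=r$, this holds because both terms are bounded. Where $d<r$,
\[
\dv X-\tilde H=(\dv N-H(\phi))+(\rho-1)\dv N+\langle\nabla\rho,N\rangle .
\]
Now $\dv N$ is the mean curvature of the level sets of $f$, so by \eqref{e:F} it equals $F(x,t,D\phi(x),D^2\phi(x))$. It is therefore bounded, and differs from $H(\phi)(x)$ by at most $C|t-\phi(x)|=Cd$. Since also $|\rho-1|+|\nabla\rho|\leq Cd$, the claim follows.

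As $\cD\leq r\delta_0$, \eqref{e:calibration} gives $\cE\leq C\delta_0$. We choose $\delta_0$, depending on $\eps$, so that
\begin{equation}\label{e:small}
\cE\leq\eps^2 .
\end{equation}

\medskip\noindent\textbf{Step 2: tangential derivatives.} We claim that
\begin{equation}\label{e:BV}
|Du|(S)\leq C\sqrt\cE,\qquad\|v\|_{\BV(S)}\leq C\cE .
\end{equation}
Let $Y$ be a smooth vector field on $S$ with $|Y|\leq1$, and let $b$ be either $1$ or $f$. Define $Z=\eta\,b\,(Y+(Y\phi)\de_t)$ on $T$. Since $Zf=0$, this field is orthogonal to $N$. Since $d\mathrm{vol}=dx\,dt$, its divergence is $\eta\,b\dv_SY+\eta'\,b\,Y\phi$. The divergence theorem on $E$ and on $\Omega$ gives
\[
\int_S\Big(\int\eta\,b\,w\,dt\Big)\dv_SY\,dx=\int_{\de^*E\cap T}\langle Z,\nu_E-N\rangle-\int_T\eta'\,b\,(Y\phi)\,w .
\]
We have $d=r$ wherever $\eta'\neq0$. So by \eqref{e:coercive} the right side is at most
\[
C\int_{\de^*E\cap T}|b|\sqrt e+C\cD .
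\]
For $b=1$ this is at most $C\sqrt{\cP(E)\cX}+C\cD\leq C\sqrt\cE$. For $b=f$ it is at most $C\cE$, because $|f|\leq4r\sqrt e$. Taking the supremum over $Y$, and noting that $\|v\|_{L^1}\leq4\cD$, we obtain \eqref{e:BV}.

\medskip\noindent\textbf{Step 3: normal lines.} We claim that there is a set $B\subset S$ with
\begin{equation}\label{e:lines}
|B|\leq C\cE\qquad\text{and}\qquad v\leq8u^2\ \text{ a.e.\ on }S\setminus B .
\end{equation}
We use slicing \cite[\S3.11]{AFP}. For a.e.\ $x$, the function $\chi_E(x,\cdot)$ has finitely many jumps. The integral over $S$ of the number of upward jumps is the mass of the positive part of the measure $\de_t\chi_E=-\langle\nu_E,\de_t\rangle\,\cH^{n-1}|_{\de^*E\cap T}$. Let $B$ be the set of $x$ with at least one upward jump. We have $\langle N,\de_t\rangle=1/|\nabla f|\geq C^{-1}$. So at points where $\langle\nu_E,\de_t\rangle<0$ we have $|\nu_E-N|\geq C^{-1}$, and hence $e\geq C^{-1}$ by \eqref{e:coercive}. This proves $|B|\leq C\cX$.

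If $x\notin B$, then $\chi_E(x,\cdot)$ is nonincreasing. Thus $w(x,\cdot)=\pm\chi_I$ for an interval $I$ which has $\phi(x)$ as an endpoint and has length at most $4r$. Then $|u(x)|\geq\min\{|I|,r\}\geq|I|/4$ and $v(x)\leq|I|^2/2$, which gives \eqref{e:lines}.

\medskip\noindent\textbf{Step 4: the bulk term is small.} We claim that
\begin{equation}\label{e:absorb}
\cD\leq C\eps^{1/(2n)}\cE .
\end{equation}
Let $R=(E\Delta\Omega)\cap\{d=r\}$. Then $\cD\leq\int_Sv+r|R|$, and we estimate the two terms in turn.

Since $\int_Mw=0$, we have $|\int_Su|=|\int_M(\eta-1)w|\leq\cD/r$. By \eqref{e:hyp}, $u$ minus its mean is orthogonal to $K_\Lambda$. So Lemma \ref{l:poincare}, \eqref{e:BV} and \eqref{e:small} give
\[
\|u\|_{L^1}\leq\eps|Du|(S)+C\cE\leq C\eps\sqrt\cE .
\]
By \eqref{e:lines}, the set $G=\{v>8\eps\cE\}$ lies in $B\cup\{|u|>\sqrt{\eps\cE}\}$ up to a null set. Chebyshev's inequality then gives $|G|\leq C\sqrt\eps$. By H\"older's inequality, the Sobolev inequality on $S$ and \eqref{e:BV},
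\[
\int_Sv\leq8\eps\cE|S|+|G|^{1/n}\|v\|_{L^{n/(n-1)}}\leq C\eps^{1/(2n)}\cE .
\]

Next, as $d=0$ on $\de\Omega$, the product rule and \eqref{e:coercive} give
\[
\|d^2w\|_{\BV(M)}\leq\int_{\de^*E}d^2+C\int_Md\,|w|\leq C\cE .
\]
The Sobolev inequality on $M$ yields $r^2|R|^{(n-1)/n}\leq C\cE$. By \eqref{e:small} this implies $|R|\leq C\eps^{2/(n-1)}\cE$, and \eqref{e:absorb} follows.

\medskip\noindent\textbf{Step 5: conclusion.} By \eqref{e:calibration} and \eqref{e:absorb}, we can fix $\eps$ so small that
\[
\cP(E)-\cP(\Omega)\geq\cE-C\cD\geq\tfrac12\cE .
\]
Finally, with $\ell=r\sqrt\cE\leq r$,
\[
|E\Delta\Omega|\leq|\{d<\ell\}|+\cD/\ell\leq2\ell|S|+\cE/\ell\leq C\sqrt\cE .\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{l:reduction}}
Take $\Lambda$ from Proposition \ref{p:fuglede}. From now on constants may depend on $\Lambda$. Let $U$ be the intersection of $K^0_\Lambda$ with the ball of Lemma \ref{l:LS}, and let $\Sigma_\xi=\Sigma+\phi_\xi$. For $\xi\in U$ we have $\int_S\phi_\xi=\int_S\xi=0$. So \eqref{e:volume} and Lemma \ref{l:LS} give $|\Sigma_\xi|=V_0$ and (i).

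Given $E$ as in (ii), let
\[
\xi=\sum_i\Big(\int_Sh_E\,\omega_i\Big)\omega_i,
\]
where $(\omega_i)$ is an orthonormal basis of $K^0_\Lambda$. Then $|\xi|\leq C\|h_E\|_{L^1}\leq C|E\Delta\Sigma|$. If $\delta$ is small, it follows that $\xi\in U$ and $|E\Delta\Sigma_\xi|\leq\delta+C|\xi|\leq\delta_0$. Moreover $H(\phi_\xi)\in K_\Lambda$, and
\[
h_E-\phi_\xi=(h_E-\xi)-(\phi_\xi-\xi)\perp K^0_\Lambda .
\]
Thus \eqref{e:hyp} holds with $\phi=\phi_\xi$, and Proposition \ref{p:fuglede} gives \eqref{e:reduction}.\qed

\subsection{Proof of Theorem \ref{t:main}}
Let $\Sigma\in\cM$. It is smooth by Theorem \ref{t:reg}, so Lemma \ref{l:reduction} applies. The function $p$ is analytic and nonnegative, and it vanishes at $0$. For each $\zeta$ in its zero set $\cZ$ we have $\Sigma_\zeta\in\cM$. Decrease $\delta$ so that the point $\xi$ in (ii) always lies in a fixed compact subset of $U$. If $|E|=V_0$ and $|E\Delta\Sigma|<\delta$, then (i) gives
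\[
\alpha(E)\leq|E\Delta\Sigma_\xi|+C\dist(\xi,\cZ).
\]
Using \eqref{e:reduction}, Theorem \ref{t:loj} and $|E\Delta\Sigma_\xi|\leq|M|$, we find
\begin{equation}\label{e:local}
\begin{aligned}
\cP(E)-\cI(V_0)&\geq p(\xi)+c\,|E\Delta\Sigma_\xi|^2\\
&\geq c'\big(\dist(\xi,\cZ)^{2+\gamma}+|E\Delta\Sigma_\xi|^{2+\gamma}\big)\geq c''\alpha(E)^{2+\gamma},
\end{aligned}
\end{equation}
with constants depending on $\Sigma$. This local inequality holds for every $n$, provided that $\Sigma$ is smooth.

Cover the compact set $\cM$ by finitely many of the $L^1$-balls $\{|E\Delta\Sigma|<\delta(\Sigma)\}$, and let $\gamma$ be the largest of their exponents. Since $\alpha\leq|M|$, \eqref{e:local} gives \eqref{e:main} on the union of these balls. Outside the union, $\cP(E)-\cI(V_0)$ has a positive lower bound, because every minimizing sequence has a subsequence converging in $L^1$ to an element of $\cM$. Using $\alpha\leq|M|$ again, we obtain \eqref{e:main} there too, after decreasing $C_0$.\qed

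\section{Strict stability and integrability}\label{s:further}

Let $\Sigma$ be a smooth isoperimetric region, in any dimension. If $\psi$ has mean zero, the regions $\Sigma+s\psi$ all have volume $V_0$. Hence the second variation $Q(\psi):=\int_S\psi L\psi$ is nonnegative for such $\psi$. We call $\Sigma$ \emph{strictly stable} if $Q(\psi)>0$ for all nonzero $\psi$ of mean zero. We call it \emph{integrable} if, for each $\psi$ of mean zero with $L\psi$ constant, there are regions $\Sigma+\phi^s\in\cM$ with $\phi^s/s\to\psi$ uniformly as $s\to0$. The quadratic estimates obtained in \cite{CES} under these hypotheses also follow from Lemma \ref{l:reduction}. We state them for smooth metrics.

\begin{corollary}
The following hold for all $E$ with $|E|=V_0$ and $|E\Delta\Sigma|$ sufficiently small.
\begin{itemize}
\item[(i)] If $\Sigma$ is strictly stable, then $\cP(E)-\cI(V_0)\geq c\,|E\Delta\Sigma|^2$.
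\item[(ii)] If $g$ is analytic and $\Sigma$ is integrable, then $\cP(E)-\cI(V_0)\geq c\,\alpha(E)^2$.
\end{itemize}
\end{corollary}

\begin{proof}
The function $D\phi_\xi[\zeta]$ has mean zero, so the first variation formula gives
\[
Dp(\xi)[\zeta]=\int_S\big(H(\phi_\xi)-H(0)\big)\,D\phi_\xi[\zeta] .
\]
Therefore $D^2p(0)[\zeta,\zeta]=Q(\psi_\zeta)$, where $\psi_\zeta:=D\phi_0[\zeta]$ has mean zero and $\psi_\zeta-\zeta\perp K_\Lambda$. In case (i) this shows that $p(\xi)\geq c|\xi|^2$ near $0$. We conclude by \eqref{e:reduction} and $|E\Delta\Sigma|\leq|E\Delta\Sigma_\xi|+C|\xi|$.

For (ii) we argue as in Adams--Simon \cite{AdSi}. If $\zeta\in\ker D^2p(0)$, then $\psi_\zeta$ minimizes $Q$ among functions of mean zero, so $L\psi_\zeta$ is constant. Apply \eqref{e:reduction} to the regions $\Sigma+\phi^s\in\cM$ associated with $\psi_\zeta$. It shows that the projections $\xi_s$ of $\phi^s$ to $K^0_\Lambda$ lie in $\cZ$, and we have $\xi_s/s\to\zeta$.

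By the Morse lemma with parameters, there are analytic coordinates $(y,z)$ near $0$ in which $p=|y|^2+\tilde p(z)$, with $\tilde p\geq0$ and $D^2\tilde p(0)=0$. We have just shown that every $z$ is a limit of $z_s/s$ with $\tilde p(z_s)=0$. If $\tilde p$ had a lowest order nonzero homogeneous term $\tilde p_k$, we would get $\tilde p_k(z)=\lim s^{-k}\tilde p(z_s)=0$ for all $z$, a contradiction. So $p=|y|^2\geq c\dist(\xi,\cZ)^2$ near $0$, and \eqref{e:local} holds with $\gamma=0$.
\end{proof}

\end{document}
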